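\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ws}{\textsc{wsat}}
\newcommand{\dt}{\operatorname{dt}}

\title{The $W$-hierarchy is strict under shallow reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reductions between the weighted satisfiability problems on normalized circuits, which define the levels of the $W$-hierarchy. Call a parameterized many-one reduction \emph{shallow} if, on instances of size $s$, it is computed by unbounded fan-in circuits of size $f(k)s^{O(1)}$ and depth $f(k)\cdot o(\log s/\log\log s)$. This covers all parameterized $\mathrm{AC}^0$ reductions, uniform or not. We prove, without any complexity assumption, that the hierarchy is strict under shallow reductions. \textsc{Set cover} does not reduce to \textsc{clique}, and for every $t\ge3$ the canonical $W[t]$-complete problem does not reduce to weighted satisfiability at depth $t-1$. We also answer two further questions for these reductions. For every $t\ge3$, the class $W^*[t]$ of Downey, Fellows and Taylor contains a problem that does not reduce to weighted satisfiability at depth $t$. And a reduction from \textsc{set cover} to itself of size $f(k)s^c$ can create an approximation gap of only $O(c)$, so no shallow reduction shows that unbounded ratios are $W[2]$-hard.
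\end{abstract}

\section{Introduction}

We study the \emph{weighted satisfiability} problem on normalized circuits of depth $t\ge2$, written $\ws[t]$. An instance consists of an integer parameter $k$ and a circuit with $t$ alternating levels of \textsc{and}- and \textsc{or}-gates, whose output is an \textsc{and}-gate. The question is whether some satisfying assignment sets exactly $k$ variables to $1$. The restrictions to positive and to negative literals are $\ws^+[t]$ and $\ws^-[t]$. We write $\ws^\pm[t]$ for $\ws^+[t]$ when $t$ is even and for $\ws^-[t]$ when $t$ is odd. Both $\ws[t]$ and $\ws^\pm[t]$ are $W[t]$-complete~\cite{DF,FG}. The problem $\ws^+[2]$ is \textsc{set cover}, with variables as sets and clauses as elements.

Kanj and Xia~\cite{KX}, later with Thilikos~\cite{KTX}, asked which features of the circuit govern the complexity of these problems, and studied the genus. They showed that once the genus is polynomial in the number of variables, the problem is as hard as the unrestricted problem of the same depth. Such a classification rests on the basic conjecture of the area, that the depth itself matters: $W[1]\ne W[2]\ne W[3]\ne\cdots$. Any one of these inequalities implies $P\ne NP$. However, reductions in the theory typically use little of their allowed running time, since they assemble gadgets whose wiring depends on the input in a simple way. It is therefore natural to ask whether a reduction of this kind could collapse two levels.

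Parameterized circuits of small depth give a precise form to this question~\cite{EST,BST,CF}. They are quite capable: with depth depending only on $k$ they carry out color coding and solve \textsc{vertex cover} and \textsc{$k$-path}~\cite{BST}. Rossman~\cite{Ros} proved that they cannot solve \textsc{clique}, which separates the first level of the hierarchy from the easy problems (see also~\cite{CF}). For the higher levels, Bottesch~\cite{Bot} gave oracle-based evidence of strictness. We know of no earlier unconditional separation of two levels under small-depth reductions. The depth hierarchy theorem of Sipser, Yao and H\aa stad~\cite{Sip,Yao,Has} does not give one directly. A reduction may be much deeper than the instance it receives, so it can evaluate that instance on polynomially many assignments of its choice.

Two other questions about the hierarchy concern the existence of reductions. The class $W^*[t]$ allows $t$ levels of large gates, interleaved with small gates up to a depth that depends on $k$~\cite{DFT}. It is known that $W^*[t]=W[t]$ for $t\le2$~\cite{DFT,DF98} and that $W^*[t]\subseteq W[2t-2]$ for $t\ge2$~\cite{CFG}. Equality for $t\ge3$ was left open. Next, \textsc{set cover} has no fixed-parameter approximation within any computable function of $k$ unless $FPT=W[1]$~\cite{KLM}. Under the weaker assumption $FPT\ne W[2]$ this is known for constant ratios~\cite{LRSW}, and for all ratios on monotone circuits of depth four~\cite{Marx}. It would follow for \textsc{set cover} and all ratios from reductions of the problem to itself that create unbounded gaps; see~\cite{GLRZ} for a recent account.

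In this paper we answer all three questions for \emph{shallow} reductions, those computed by circuits of size $f(k)s^{O(1)}$ and depth $f(k)\cdot o(\log s/\log\log s)$. Such reductions suffice for the normal form theorem that reduces $\ws[t]$ to $\ws^\pm[t]$ (Proposition~\ref{prop:normal}). Our main result is that they cannot reduce $\ws^\pm[t]$ to the level below it, or even to the complement of $\ws[t]$ (Theorem~\ref{thm:main}). We then show that they cannot reduce $W^*[t]$ to $\ws[t]$ for any $t\ge3$ (Theorem~\ref{thm:star}), and that the gap they can create for \textsc{set cover} is at most linear in the exponent of their size (Theorem~\ref{thm:gap}).

The three proofs share one step, which hides a formula from the reduction. We split the input of the formula into $k+1$ strings whose parity is that input, and place $k$ of them among many random strings. A weighted satisfiability instance can select the right strings and evaluate the formula. But no gate of the reduction is sensitive to more than a third of them, and what each gate does see is uniformly random. Consequently one restriction turns every gate of the reduction into a short decision tree and leaves the formula intact. Bounding sensitivity by an induction over gates of fan-in two is Rossman's method~\cite{Ros}. The new point is its combination with parity sharing, which destroys the depth of the reduction without reducing the depth of the instance. After that we use the restrictions of Sipser and H\aa stad, analyzed by Razborov's encoding~\cite{Raz,Tha}. The hard formulas for $W^*[t]$ are related to the skewed Sipser functions of~\cite{COST}. All the lemmas we need are proved here.

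Finally, we stress that these theorems concern shallow many-one reductions only. They do not prove $W[t]\ne W[t+1]$ for general fpt-reductions. Section~\ref{sec:end} explains why even a slightly larger depth would require strong formula lower bounds.

\section{Preliminaries}

\subsection{Circuits, weighted satisfiability, and reductions}

A \emph{normalized circuit of depth $t$} has gates on levels $0,\dots,t-1$, with \textsc{and}-gates on even levels and \textsc{or}-gates on odd levels. Level $0$ consists of the output gate. Gates on level $i<t-1$ take their inputs from level $i+1$, and gates on level $t-1$ take literals. Every fan-in is allowed, including $0$ and $1$. Circuits with literals on other levels are put in this form by inserting gates of fan-in one.

An instance of \emph{order $s$} has $s$ slots for variables and $s$ slots for gates on each of the levels $1,\dots,t-1$. It is encoded by one bit for each possible wire, and one bit for each variable slot that says whether the slot is used. Unused slots have no wires. Graphs are encoded in the same way.

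As in~\cite{KX}, a gate on level $1$ is \emph{critical}. Let $\ws^*[t]$ be the restriction of $\ws^\pm[t+1]$ to instances whose critical gates have fan-in at most $k$. Replacing these gates by binary trees leaves $t$ levels of large gates and a depth bounded in terms of $k$. Hence $\ws^*[t]\in W^*[t]$.

To distinguish them from instances, we call the circuits that compute reductions \emph{networks}. A network has \textsc{not}-gates and \textsc{and}- and \textsc{or}-gates of unbounded fan-in. Its size is the number of wires and outputs.

\begin{definition}
A \emph{shallow map of exponent $c$}, for an integer $c\ge1$, is a family of networks $D_{k,s}$ of size at most $f(k)s^c$ and depth at most $f(k)\delta(s)$, where $f$ is any function and $\delta(s)=o(\log s/\log\log s)$. The network $D_{k,s}$ receives an instance of order $s$ with parameter $k$. The map is a \emph{shallow reduction} if its output encodes an equivalent instance of the target problem, with a parameter $g(k)$ that depends only on $k$.
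\end{definition}

No uniformity is required. Shallow maps are closed under composition.

\subsection{Decision trees and restrictions}

Logarithms are to base $2$. Asymptotic statements refer to an integer $n\to\infty$, with $k$, $t$ and all other named constants fixed. In particular, the degree of a ``polynomial'' bound may depend on $k$.

Let $\dt(\varphi)$ be the least depth of a decision tree for $\varphi$. A \emph{short tree} is a decision tree of depth at most $\log n$. An \textsc{or} of short trees is a DNF of width at most $\log n$, with at most $n$ terms for each tree. An \textsc{and} of short trees is the negation of such a DNF. A \emph{$\Sigma_t$-formula} (\emph{$\Pi_t$-formula}) \emph{over short trees} has $t$ alternating levels of gates, an \textsc{or} (\textsc{and}) at the root, and short trees as leaves.

A \emph{restriction} fixes some variables and leaves the others \emph{free}. A \emph{$p$-random} restriction independently leaves each variable free with probability $p$, and otherwise gives it a uniform value.

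\begin{lemma}[Razborov~\cite{Raz}]\label{lem:code}
Let $\varphi$ be a DNF of width at most $r$, and let $\ell\ge1$. There is an injection $\rho\mapsto(\rho^*,\alpha)$, defined on the restrictions with $\dt(\varphi|_\rho)\ge\ell$, such that $\rho^*$ extends $\rho$ by fixing exactly $\ell$ more variables and $\alpha$ lies in a set of size $(4r)^\ell$.
\end{lemma}

\begin{proof}
Evaluate $\varphi|_\rho$ by repeatedly querying all free variables of the first term that is not yet falsified. Some path makes at least $\ell$ queries; stop it after $\ell$. Let $T_1,\dots,T_j$ be the terms it meets. Let $\pi_i$ be the answers to the queries made for $T_i$, and let $\sigma_i$ set the same variables in agreement with $T_i$. Put $\rho^*=\rho\sigma_1\cdots\sigma_j$. For each query, $\alpha$ records the position of the variable in its term, the answer, and whether it is the last query for that term.

The term $T_1$ is the first one not falsified by $\rho^*$, so $\alpha$ identifies $\sigma_1$ and $\pi_1$. After replacing $\sigma_1$ by $\pi_1$, the first term not falsified is $T_2$, and so on. This finds all $\ell$ variables, and hence $\rho$.
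\end{proof}

From now on, $p=n^{-1/2}$. The next lemma is a standard form of the switching lemma~\cite{Has}.

\begin{lemma}\label{lem:switch}
Let $b,K\ge1$ be integers, let $1\le d=o(\log n/\log\log n)$, and put $\ell=4(b+K)d=o(\log n)$. For large $n$, and every network of size at most $n^b$ and depth at most $d$, a $p$-random restriction gives every gate decision-tree depth at most $\ell$ with probability at least $1-n^{-K}$.
\end{lemma}

\begin{proof}
Apply $d$ successive $q$-random restrictions, where $q=p^{1/d}=(\log n)^{-\omega(1)}$, one for each layer of gates. If the inputs of a gate have decision trees of depth $\ell$, then the gate or its negation is a DNF of width $\ell$. Fixing one more variable multiplies the probability of a restriction by $(1-q)/(2q)$. By Lemma~\ref{lem:code}, the next restriction therefore leaves the gate with decision-tree depth at least $\ell$ with probability at most
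\[
\bigl(8\ell q/(1-q)\bigr)^\ell\le q^{\ell/2}=n^{-b-K}.
\]
Take a union bound over the gates.
\end{proof}

\section{Normal forms}

In this section we translate between weighted satisfiability and formulas that begin by selecting $k$ elements. Both translations are standard~\cite{FG}, but we need to know that they are shallow.

A \emph{selection formula} has \emph{selectors} $x_i$ ranging over finite sets $V_i$, for $i\in[k]$. It is an alternating formula with an \textsc{and} at the root and with \emph{tests} attached to its last level. A test has the form $\theta(P_1(x_1),\dots,P_k(x_k))$, where $P_i:V_i\to\{0,1\}^2$ and $\theta:(\{0,1\}^2)^k\to\{0,1\}$ are given as tables. Further tests can be imposed by joining them to the root through gates of fan-in one.

\begin{lemma}\label{lem:select}
Let $t\ge2$. A selection formula with $t-1$ levels and $N$ nodes is satisfiable if and only if a certain instance of $\ws^\pm[t]$ with parameter $k$ is a yes-instance. This instance has order $O(4^kN+\sum_i|V_i|^2)$. For a fixed shape of the formula, each of its bits depends on at most two bits of the tables. If $t\ge4$, its critical gates have the same fan-ins as the children of the root, or fan-in one.
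\end{lemma}

\begin{proof}
Take a variable $v_{i,x}$ for each $i\in[k]$ and $x\in V_i$. If $t$ is even, require $\bigvee_xv_{i,x}$ for each $i$. If $t$ is odd, require $\neg v_{i,x}\vee\neg v_{i,x'}$ for all $i$ and $x\ne x'$. Join these constraints to the root through gates of fan-in one. In both cases an assignment of weight $k$ satisfies them exactly when it selects one element from each $V_i$. On such assignments a test equals both of
\[
\bigwedge_{\beta:\,\theta(\beta)=0}\ \ \bigvee_{i,x:\,P_i(x)\ne\beta_i}v_{i,x}
\qquad\text{and}\qquad
\bigvee_{\beta:\,\theta(\beta)=1}\ \ \bigwedge_{i,x:\,P_i(x)\ne\beta_i}\neg v_{i,x}.
\]
Use the first expression for even $t$ and the second for odd $t$. Its outer gate has the type of the last level of the formula and merges with it. Reserve a gate slot for every test and every $\beta$. Then each new wire is determined by one entry of $\theta$ or of some $P_i$.
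\end{proof}

\begin{lemma}\label{lem:prenex}
Let $t\ge2$. A shallow map computes, from an instance $(C,k)$ of $\ws[t]$, a string of \emph{counting bits} with the following property. A set $S$ of $k$ variable slots is a solution if and only if
\[
\forall\gamma_1\,\exists\gamma_2\cdots Q\gamma_{t-1}\ \theta_{S,\gamma_1,\dots,\gamma_{t-1}},
\]
where $\gamma_i$ ranges over the slots on level $i$, and $\theta_{S,\gamma_1,\dots,\gamma_{t-1}}$ is a fixed function of $O(k+t)$ bits among the counting bits and the encoding of $C$.
\end{lemma}

\begin{proof}
For each gate on the last level and each $j\le k+1$, the counting bits say whether the gate has at least $j$ positive inputs, and whether it has at least $j$ negative inputs. At least $j$ of the bits $w_1,\dots,w_i$ equal $1$ exactly when some $w_{i'}$ with $i'\le i$ equals $1$ and is preceded by at least $j-1$ ones. This recursion computes the counting bits in depth $O(k)$ and size $O(ks^3)$.

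An \textsc{or}-gate on the last level is true under $S$ if and only if it has a positive input from $S$, or it has more negative inputs than it has negative inputs from $S$. The rule for \textsc{and}-gates is dual. So the value of the gate is determined by its counting bits and its $2k$ possible wires from $S$. Now write the value of $C$ as
\[
\forall\gamma_1\bigl(\mathrm{wire}(\gamma_1,\mathrm{out})\to\exists\gamma_2(\mathrm{wire}(\gamma_2,\gamma_1)\wedge\cdots)\bigr),
\]
add the condition that the slots in $S$ are used, and move the quantifiers to the front.
\end{proof}

\begin{proposition}\label{prop:normal}
For every $t\ge2$, there is a shallow reduction from $\ws[t]$ to $\ws^\pm[t]$.
\end{proposition}

\begin{proof}
Let $k$ selectors range over the variable slots. Impose tests saying that each selected slot is used, and that no slot is selected twice. The remaining condition of Lemma~\ref{lem:prenex} is a formula with $t-1$ levels whose leaves are tests, with $P_i(x)$ describing the two possible wires from $x$ to $\gamma_{t-1}$. Each table entry depends on $O(k+t)$ available bits. Apply Lemma~\ref{lem:select}.
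\end{proof}

\section{Hiding a formula from a reduction}

In this section we show that an instance of weighted satisfiability can simulate a formula on which any given shallow map degenerates.

By a \emph{read-once formula} we mean a tree of alternating levels of \textsc{and}- and \textsc{or}-gates, each with at least one input, with distinct variables attached to the last level. Its \emph{neutral value} is $1$ if the last level consists of \textsc{and}-gates, and $0$ otherwise. The \emph{widening} $\widetilde G$ of a read-once formula $G$ replaces each variable by $n^2$ new variables, its \emph{copies}, which feed the same gate. Keeping one copy of each variable and giving the others the neutral value turns $\widetilde G$ back into $G$.

Let $G$ have polynomial size, let $U$ index the variables of $\widetilde G$, and let $\Lambda$ be a set of $n$ further indices. Consider strings of variables indexed by $U\cup\Lambda$: one string $z$, and one \emph{row} $R_{i,x}$ for each $i\in[k]$ and $x\in[n]$. For $\bar x\in[n]^k$, put
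\[
a(\bar x)=z\oplus R_{1,x_1}\oplus\cdots\oplus R_{k,x_k}.
\]
Define $L_k(G)$ to be the function of $(z,R)$ that equals $1$ if and only if some $\bar x$ satisfies $a(\bar x)|_\Lambda=0$ and $\widetilde G(a(\bar x)|_U)=1$.

\begin{lemma}\label{lem:hide}
Let $c\ge1$ and $k>6c$ be integers. Let $D$ be a network on $(z,R)$ of size at most $n^c$ and depth $o(\log n/\log\log n)$. For large $n$, the variables $(z,R)$ can be replaced by constants and literals so that $L_k(G)$ becomes $G$ and every gate of $D$ has decision-tree depth $o(\log n)$.
\end{lemma}

\begin{proof}
For each \textsc{and}- or \textsc{or}-gate of $D$ with inputs $g_1,\dots,g_r$, consider the \emph{partial gates} that apply its operation to $g_1,\dots,g_j$, for $j\le r$. Together with the \textsc{not}-gates they form a network $D'$ of fan-in at most two, with at most $n^c$ gates. They also form an unbounded fan-in network of polynomial size and of the same depth as $D$. Let $\ell=o(\log n)$ be given by Lemma~\ref{lem:switch} for the latter network, with $K=c+1$.

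Choose independently a uniform $\bar x\in[n]^k$, uniform values for all rows $R_{i,x}$, uniform strings $r_1,\dots,r_k$, and a set $A\subseteq U$ containing each index with probability $p$. Leave $z_u$ free for $u\in A$. For $u\notin A$, set
\[
z_u=\beta_u\oplus r_{1,u}\oplus\cdots\oplus r_{k,u},
\]
where $\beta_u$ is the neutral value for $u\in U$ and $\beta_u=0$ for $u\in\Lambda$. Introduce variables $y_1,\dots,y_k$. Row $(i,x_i)$ keeps its value if $y_i=0$, and is replaced by $r_i$ if $y_i=1$. Each gate $g$ of $D'$ becomes a function $\hat g$ of $y$ and $z|_A$. For $S\subseteq[k]$, let $\hat g_S$ be obtained from $\hat g$ by setting $y_i=0$ for all $i\notin S$.

We claim that, for every gate $g$ and every proper subset $S$ of $[k]$,
\begin{align}
\Pr[\dt(\hat g_S)>\ell]&\le2n^{-c-1},\label{eq:one}\\
\Pr[\hat g_S\text{ depends on every }y_i,\ i\in S]&\le2n^{-c-1}+\bigl(2^{\ell+1}/\sqrt n\bigr)^{|S|}.\label{eq:two}
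\end{align}
Since $S\ne[k]$, some string $r_i$ affects $\hat g_S$ only through $z$. Thus the fixed part of $z$ is uniform and independent of $A$, $\bar x$, the rows, and $(r_i)_{i\in S}$. We can therefore generate $\hat g_S$ in a second way.

Choose two independent uniform arrays of rows $R^0,R^1$, and choose $z|_\Lambda$ uniformly. For $i\notin S$ use the rows of $R^0$. For $i\in S$ and $x\in[n]$, let a new variable $y_{i,x}$ choose between $R^0_{i,x}$ and $R^1_{i,x}$. Every input of $D$ is now a constant or a literal in the variables $y_{i,x}$ and $z|_U$. Apply a $p$-random restriction $\rho$ to these variables. Condition on the event that, for every $i\in S$, at least $\sqrt n/2$ of the $y_{i,x}$ are free. This event has probability at least $1/2$. For each $i\in S$, choose $x_i$ uniformly among the free indices, rename $y_{i,x_i}$ as $y_i$, and set the other free $y_{i,x}$ to $0$. By symmetry the $x_i$ are uniform, and all these choices are independent of $R^0$, $R^1$ and the restriction of $z$. So the resulting function is distributed as $\hat g_S$.

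By Lemma~\ref{lem:switch}, $g|_\rho$ has a decision tree of depth at most $\ell$, except with conditional probability $2n^{-c-1}$. This proves~\eqref{eq:one}. The tree mentions fewer than $2^\ell$ variables, and it is determined before the $x_i$ are chosen. It mentions all $y_{i,x_i}$ with $i\in S$ with probability at most $(2^{\ell+1}/\sqrt n)^{|S|}$. This proves~\eqref{eq:two}.

For $|S|>k/3$, the last term of~\eqref{eq:two} is at most $n^{-k/6+o(1)}$, which is $o(n^{-c})$. Hence, with probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(i)] For every $g$ and every $S\ne[k]$, we have $\dt(\hat g_S)\le\ell$.
\item[(ii)] For every $g$ and every $S$ with $k/3<|S|<k$, the function $\hat g_S$ does not depend on all of the $y_i$ with $i\in S$.
\item[(iii)] When $y=(1,\dots,1)$, every $\bar x'\ne\bar x$ has $a(\bar x')|_\Lambda\ne0$.
\item[(iv)] Every variable of $G$ has a copy in $A$.
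\end{enumerate}
For (iii), the string $a(\bar x')$ involves a uniform row that is independent of its other summands, so the failure probability is at most $n^k2^{-n}$. For (iv), each variable fails with probability $(1-p)^{n^2}$. Fix an outcome satisfying (i)--(iv).

We show by induction along $D'$ that every $\hat g$ depends on at most $k/3$ of the $y_i$. An input depends on at most one. For a gate $g$, let $S$ be the set of indices $i$ such that $\hat g$ depends on $y_i$. The gate has at most two inputs, so $|S|\le2k/3<k$. Since $\hat g=\hat g_S$, property (ii) gives $|S|\le k/3$, as required. Property (i) now gives $\dt(\hat g)\le\ell$ for every gate.

Set $y=(1,\dots,1)$. By (iii), only $\bar x$ can witness $L_k(G)=1$, and $a(\bar x)_u=\beta_u$ for all $u\notin A$. For each variable $w$ of $G$, choose one copy $u\in A$ and replace $z_u$ by the literal that makes $a(\bar x)_u=w$. Fix the remaining $z_u$ so that $a(\bar x)_u$ is neutral. This turns $L_k(G)$ into $G$ and does not increase the depth of any decision tree.
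\end{proof}

\begin{proposition}\label{prop:transfer}
Let $a\ge1$ be an integer, and let $G$ be a read-once formula with $t$ levels and at most $n^a$ variables. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $t\ge2$, the root of $G$ is an \textsc{or}, and $Q=\ws^\pm[t]$.
\item[(b)] $t\ge3$, the root of $G$ is an \textsc{and} whose children have a constant fan-in $m$, and $Q=\ws^*[t]$.
\end{enumerate}
Let $\mathcal R$ be a shallow map of exponent $c_0$ on instances of $Q$, and put $c=(2a+3)(c_0+2)$. Let $k>6c+1$, with $k\ge m$ in case (b). For large $n$, every assignment $w$ to the variables of $G$ can be mapped to an instance $I(w)$ of $Q$, of a fixed order and with parameter $k$, such that:
\begin{enumerate}
\item[(1)] $I(w)$ is a yes-instance if and only if $G(w)=1$;
\item[(2)] $\mathcal R(I(w))$ has at most $n^c$ bits, and each has decision-tree depth $o(\log n)$ as a function of $w$.
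\end{enumerate}
\end{proposition}

\begin{proof}
In case (b), $L_k(G)$ is the satisfiability of a selection formula with $t$ levels. Indeed, replace each variable $u$ of $\widetilde G$ by the test $a(\bar x)_u=1$, and impose the test $a(\bar x)_u=0$ for each $u\in\Lambda$. Every table entry depends on at most one bit of $(z,R)$. Lemma~\ref{lem:select} gives an instance of $\ws^\pm[t+1]$ whose critical gates have fan-in at most $m\le k$.

In case (a), write $\widetilde G=\bigvee_jF_j$. We express $L_{k-1}(G)$ with $k-1$ selectors $\bar x$ and one more selector $x_0$ for the index $j$. Replace each variable $u$ of $F_j$ by the test ``$x_0\ne j$ or $a(\bar x)_u=1$''. Then $F_j$ is true whenever $x_0\ne j$. Take the conjunction of all the $F_j$ and the tests for $\Lambda$. This selection formula has $t-1$ levels, so Lemma~\ref{lem:select} gives an instance of $\ws^\pm[t]$.

In both cases, for large $n$, we can pad the instance to order $s=n^{2a+3}$. Each of its $O(s^2)$ bits depends on at most two bits of $(z,R)$. Composing with $\mathcal R$ gives a network on $(z,R)$ of size $O(s^2)+f(k)s^{c_0}\le n^c$ and depth $o(\log n/\log\log n)$. Apply Lemma~\ref{lem:hide} to this network.
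\end{proof}

The constant $c$ does not depend on $k$ or $m$. This is what allows us to choose them after seeing the reduction.

\section{The $W$-hierarchy}

In this section we separate the levels. We first recall how to remove one level from a read-once formula and from a circuit computing it, following Sipser and H\aa stad~\cite{Sip,Has}.

Let $G$ be a read-once formula, and let $B$ be the number of variables of $\widetilde G$. The \emph{deepening} $G^\downarrow$ is obtained from $\widetilde G$ by replacing each variable by a gate with $B$ new variables, of the type opposite to that of the last level. It has one more level than $G$, and $B^2$ variables.

\begin{lemma}\label{lem:peel}
Let $G$ have polynomial size. Consider polynomially many functions of the variables of $G^\downarrow$, each an \textsc{and} or an \textsc{or} of short trees. For large $n$, some restriction turns $G^\downarrow$ into $G$ and turns each of these functions into a short tree.
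\end{lemma}

\begin{proof}
By exchanging $0$ and $1$ if necessary, assume that the $B$ new gates are \textsc{and}-gates. In each of them independently, choose one variable uniformly and set the others to $1$. Leave the chosen variable free with probability $q=1/n$, and otherwise set it to $0$. Each new gate becomes a variable or the constant $0$, which is the neutral value of $G$.

A new gate has $B$ states with a free variable, each of probability $q/B$, and $B$ states with a zero, each of probability $(1-q)/B$. For the analysis, add a state in which all its variables are $1$, and give it weight $1/B$. Give a restriction the product of the weights of its states. The total weight is $(1+1/B)^B<3$, and fixing a free variable to either value multiplies the weight by at least $(1-q)/q$. By Lemma~\ref{lem:code}, a DNF of width $\log n$ retains decision-tree depth at least $\ell=\lfloor\log n\rfloor$ with probability at most
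\[
3\bigl(4q\log n/(1-q)\bigr)^\ell=n^{-\omega(1)}.
\]
Also, a given variable of $G$ has no copy whose gate remains a variable with probability $(1-q)^{n^2}\le e^{-n}$. So some restriction makes all the given functions short trees and leaves a free copy of each variable of $G$. Keep one such copy of each, and set the other free variables to $0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $t\ge2$. There is no shallow reduction from $\ws^\pm[t]$ to any of the following problems:
\begin{enumerate}
\item[(a)] $\ws[t-1]$, if $t\ge3$;
\item[(b)] the complement of $\ws[t]$;
\item[(c)] deciding whether a graph satisfies a first-order sentence $\varphi_k$, where $\varphi_1,\varphi_2,\dots$ are any prenex sentences with $t$ alternating blocks of quantifiers, starting with a possibly empty universal block.
\end{enumerate}
In particular, there is no shallow reduction from \textsc{set cover} to \textsc{clique}.
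\end{theorem}

\begin{proof}
Suppose that there is such a reduction. Let $\mathcal R$ be the shallow map that computes its output, together with the counting bits of Lemma~\ref{lem:prenex} in cases (a) and (b). Let $H_1$ be the \textsc{or} of $n$ variables, and let $H_{i+1}=H_i^\downarrow$. Then $H_t$ has $t$ levels and at most $n^a$ variables, where $a$ depends only on $t$. Apply Proposition~\ref{prop:transfer}(a) to $H_t$ and $\mathcal R$, with a fixed sufficiently large $k$.

The target parameter is now a constant. Any function of a constant number of bits of $\mathcal R(I(w))$ is a short tree in $w$. We deduce that $H_t$ is computed by a $\Pi_t$-formula over short trees of polynomial size. In case (a), the \textsc{or} over all sets $S$ in Lemma~\ref{lem:prenex} is a $\Sigma_{t-1}$-formula, and we add a root of fan-in one. In case (b), the same \textsc{or} is a $\Sigma_t$-formula, and we negate it. In case (c), each block of quantifiers becomes a level of gates, and the quantifier-free part reads a constant number of bits.

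Apply Lemma~\ref{lem:peel} to the gates on the last level of this formula, and repeat, $t-1$ times in all. The result is an \textsc{and} of short trees that computes $H_1$. One of these trees rejects the all-zero input, after reading at most $\log n$ variables. It also rejects the input obtained by setting an unread variable to $1$. But $H_1$ accepts that input, a contradiction.

The last assertion is case (c) for $t=2$, since an existential sentence expresses the presence of a clique of a given size.
\end{proof}

Case (c) includes the model-checking problem that is complete for the class $A[t-1]$, which contains $W[t-1]$~\cite{FG}.

\section{Small gates and approximation gaps}

In this section we prove the results on $W^*[t]$ and on \textsc{set cover}. Here the number of alternations is not enough for a separation. We must use that the target instance, although it has $n^{g(k)\cdot O(1)}$ candidate solutions, has only $n^c$ gates with $c$ independent of $k$. Our first lemma lets us work with a fixed candidate solution.

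\begin{lemma}\label{lem:stable}
Let $\xi=(\xi_1,\dots,\xi_\nu)$ consist of independent samples from a distribution on binary strings of a fixed length, where $n/2\le\nu\le n$. Let $\mathcal C$ be a family of polynomially many networks of polynomial size and constant depth, and let $C_\xi\in\mathcal C$ be chosen as a function of $\xi$. Let $h$ be a constant, and obtain $\xi'$ from $\xi$ by resampling $h$ distinct, uniformly chosen coordinates. Then $\Pr[C_\xi(\xi')\ne C_\xi(\xi)]=o(1)$, with a bound that depends only on $h$ and the size and depth bounds.
\end{lemma}

\begin{proof}
Take two independent copies $\xi^0,\xi^1$ of $\xi$. For $y\in\{0,1\}^\nu$, let $\xi^y$ take its $j$th coordinate from $\xi^{y_j}$. Each member of $\mathcal C$ becomes a network in $y$. Apply a $p$-random restriction to $y$, conditioned on leaving at least $\sqrt n/4$ variables free. That event has probability at least $1/2$. By Lemma~\ref{lem:switch}, all members of $\mathcal C$ become short trees with probability $1-o(1)$.

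Complete the restriction uniformly to a vector $y$, and obtain $y'$ by flipping $h$ distinct, uniformly chosen free variables. By symmetry, the flipped coordinates and the pair $(\xi^y,\xi^{y'})$ have the distribution in the statement. The tree for $C_{\xi^y}$ reads at most $\log n$ variables on $y$. One of them is flipped with probability at most $4h\log n/\sqrt n$.
\end{proof}

For $z\in[n]^h$ and $J\subseteq[h]$, let $M(z,J)$ be the binary $h\times n$ matrix whose zeros are exactly the cells $(i,z_i)$ with $i\notin J$. Thus $J$ is its set of all-one rows.

\begin{lemma}\label{lem:count}
Let $h>b$ be constants, let $Z\subseteq[n]^h$, and let $|E|\le n^b$. Assign to each $e\in E$ and each matrix $M$ a list $\lambda(e,M)$ of at most $\log n$ cells. Suppose that for every $z\in Z$ there are $e\in E$ and $J\subseteq[h]$ with $|J|=b+1$ such that, for every nonempty $J'\subseteq J$, the list $\lambda(e,M(z,J'))$ contains a cell $(i,z_i)$ with $i\in J'$. Then $|Z|=o(n^h)$.
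\end{lemma}

\begin{proof}
Specify $e$, $J$, and the coordinates of $z$ outside $J$. If $J'$ is the set of coordinates still unknown, then $M(z,J')$ is known, and one position in its list reveals another coordinate. Hence $|Z|\le n^b\,2^h\,n^{h-b-1}(\log n)^{b+1}$.
\end{proof}

\begin{theorem}\label{thm:star}
For every $t\ge3$, there is no shallow reduction from $\ws^*[t]$ to $\ws[t]$.
\end{theorem}

\begin{proof}
Suppose that there is one, and let $\mathcal R$ compute its output and the counting bits. For a constant $m$, let
\[
G_3=\bigwedge_{y\in[n]}\ \bigvee_{i\in[m]}\ \bigwedge_{j\in[n]}w_{y,i,j},
\]
and let $G_{r+1}=G_r^\downarrow$. For large $n$, the formula $G_t$ has at most $n^a$ variables, where $a$ depends only on $t$. Let $c$ be the constant of Proposition~\ref{prop:transfer}. Put $b=c(t-1)+1$ and $m=(2b+1)(b+1)$, and fix $k>\max\{m,6c+1\}$.

By Proposition~\ref{prop:transfer}(b) and Lemma~\ref{lem:prenex}, $G_t$ is an \textsc{or} of polynomially many $\Pi_{t-1}$-formulas over short trees, each with at most $n^{b-1}$ leaves. Apply Lemma~\ref{lem:peel} $t-3$ times, to all of them simultaneously. We find that $G_3$ is the \textsc{or} of a polynomial-size family $\mathcal C$. Each member of $\mathcal C$ is an \textsc{and} of at most $n^b$ DNFs of width at most $\log n$, with at most $n^b$ terms in total.

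The input of $G_3$ consists of $n$ matrices of size $m\times n$, one for each $y$. Sample each independently as $M(z,\{i\})$, with $z\in[n]^m$ and $i\in[m]$ uniform. Every such input $\xi$ satisfies $G_3$, so some $C_\xi\in\mathcal C$ accepts it. By Lemma~\ref{lem:stable} with $h=1$ and averaging, we can fix one member $C$ of $\mathcal C$ and all matrices but one, so that $C$ accepts $M(z,\{i\})$ in the remaining position with probability $1-o(1)$. Regard $C$ as a function of this matrix. It rejects every $M(z,\emptyset)$, because $G_3$ does.

Let $Z$ be the set of $z\in[n]^m$ with the following two properties:
\begin{enumerate}
\item[(i)] $C$ accepts $M(z,\{i\})$ for every $i\in[m]$;
\item[(ii)] no term of $C$ has more than $b$ negated variables that are zeros of $M(z,\emptyset)$, and no other negated variables.
\end{enumerate}
Property (i) holds for a $1-o(1)$ fraction of all $z$. Any $b+1$ given cells are all zeros of $M(z,\emptyset)$ with probability at most $n^{-b-1}$, so (ii) fails with probability at most $1/n$. Thus $|Z|=(1-o(1))n^m$.

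Let $z\in Z$. Some DNF $e$ of $C$ is false on $M(z,\emptyset)$. By (i), for each $i$ it has a term $T_i$ that is true on $M(z,\{i\})$. By (ii), the negated variables of $T_i$ lie in a set $N_i$ of at most $b$ rows, and $i\notin N_i$. The digraph with arcs from $i$ to $N_i$ has outdegree at most $b$, so its underlying graph is $(2b+1)$-colorable. It therefore has an independent set $J$ of size $b+1$.

Let $i\in J'\subseteq J$. Passing from $M(z,\{i\})$ to $M(z,J')$ changes only zeros outside the rows $N_i$, so $T_i$ stays true. Hence $e$ is true on $M(z,J')$. Its first true term is false on $M(z,\emptyset)$, and so contains a cell $(i',z_{i'})$ with $i'\in J'$. Let $\lambda(e,M)$ list the variables of the first term of $e$ that is true on $M$, if there is one. Lemma~\ref{lem:count} gives $|Z|=o(n^m)$, a contradiction.
\end{proof}

A \emph{reduction with gap $\gamma(k)$} for \textsc{set cover} maps an instance $(C,k)$ of $\ws^+[2]$ to a monotone CNF $C'$ with the following property, for some function $g$. If $(C,k)$ is a yes-instance, then $C'$ has a satisfying assignment of weight at most $g(k)$. Otherwise it has none of weight at most $\gamma(k)g(k)$.

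\begin{theorem}\label{thm:gap}
If a shallow map of exponent $c_0$ is a reduction with gap $\gamma(k)$ for \textsc{set cover}, then $\gamma(k)<7c_0+15$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Let $G=\bigvee_{i\in[n]}\bigwedge_{j\in[n]}w_{i,j}$. Apply Proposition~\ref{prop:transfer}(a) with $a=2$, so that $c=7c_0+14$. Put $h=c+1$, and suppose that $\gamma(k)\ge h$ for some $k>6c+1$.

The output $C'$ has at most $n^c$ clause slots. For a slot $e$ and a set $S$ of at most $g(k)$ variable slots, some short tree $T_{S,e}$ in $w$ decides whether $e$ is absent or satisfied by $S$. Thus $S$ satisfies $C'$ if and only if $\bigwedge_eT_{S,e}$ holds. These conjunctions form a polynomial-size family of networks of polynomial size and constant depth.

Let $\xi$ be an $n\times n$ matrix with exactly one zero in each row, placed independently and uniformly. Replacing row $i$ by ones makes $G$ true. Let $S_i(\xi)$ be a solution of weight at most $g(k)$ for the resulting output, chosen as a function of the other rows. Choose distinct rows $i_1,\dots,i_h$ uniformly, and move their zeros to uniform positions $z_1,\dots,z_h$.

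For each $r\in[h]$, condition on $i_r$ and apply Lemma~\ref{lem:stable} to the other $n-1$ rows, of which $h-1$ are resampled. With probability $1-o(1)$, the set $S_{i_r}(\xi)$ is still a solution when row $i_r$ of the new matrix is replaced by ones. By a union bound and averaging, we can fix $\xi$ and $i_1,\dots,i_h$ so that this holds for every $r$ whenever $z$ lies in a set $Z$ of size at least $n^h/2$. Write $S^r=S_{i_r}(\xi)$. Fix the other rows as in $\xi$, and regard the trees as functions of the $h$ chosen rows.

Let $z\in Z$. The matrix $M(z,\emptyset)$ makes $G$ false.\ The set $S^1\cup\cdots\cup S^h$ has at most $\gamma(k)g(k)$ elements, so it fails some clause $e$ of the corresponding output. For every $r$ we then have
\[
T_{S^r,e}(M(z,\emptyset))=0\qquad\text{and}\qquad T_{S^r,e}(M(z,\{r\}))=1.
\]
Therefore $T_{S^r,e}$ queries the cell $(r,z_r)$ on $M(z,\emptyset)$.

Let $J'\subseteq[h]$ be nonempty and let $r=\min J'$. The paths of $T_{S^r,e}$ on $M(z,\emptyset)$ and $M(z,J')$ agree up to and including the first query to a cell $(r',z_{r'})$ with $r'\in J'$. The first path makes such a query, so the second does too. Let $\lambda(e,M)$ list the cells that $T_{S^r,e}$ queries on $M$, where $r$ is the first all-one row of $M$, if there is one. Lemma~\ref{lem:count} with $b=c$ and $J=[h]$ gives $|Z|=o(n^h)$, a contradiction.
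\end{proof}

\section{Concluding remarks}\label{sec:end}

Under shallow reductions, every additional level makes normalized weighted satisfiability strictly harder. The padding used by Kanj and Xia~\cite{KX} only adds a fixed set of gates and variables, so it is itself shallow. Theorem~\ref{thm:main} therefore remains true when the source instances are restricted to genus at most $N^\varepsilon$, for any fixed $\varepsilon>0$, where $N$ is the number of variables.

The depth bound in our theorems is at a natural limit. A Boolean formula of size $S$ can be converted into a network of size $S^{O(1)}$ and depth $O(\log S/\log\log S)$~\cite{CSV}. A reduction that can solve its source problem can output a trivial instance of the target. So Theorem~\ref{thm:main} for depth $f(k)\cdot O(\log s/\log\log s)$ would imply that, for every $c$, \textsc{set cover} with some fixed $k$ has no formulas of size $O(s^c)$. We know of no such lower bounds for problems in $P$.

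We leave two questions open. First, does the separation survive Turing reductions, computed by shallow networks with oracle gates? Our instances do not settle this, because a \textsc{clique} oracle can locate the hidden rows. Second, is the inclusion $W^*[t]\subseteq W[2t-2]$ of~\cite{CFG} the best that shallow reductions can achieve? Theorem~\ref{thm:star} rules out an improvement for $t=3$, but for larger $t$ it excludes only level $t$.

\end{document}
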